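\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dom}{\mathscr{D}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hmin}{H^{\min}}
\newcommand{\Hmax}{H^{\max}}
\newcommand{\Hfree}{H_{\mathrm{free}}}
\newcommand{\ms}{m^{\star}}
\newcommand{\mss}{m^{\star\star}}
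\newcommand{\ldf}{L^2_{\mathrm f}}
\newcommand{\hdf}{H^2_{\mathrm f}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{All the Zero-Range Hamiltonians for a Three-Particle Fermionic System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two identical fermions of mass one, each interacting through a zero-range force with a third particle of mass $m$. For every $m>0$ and every value of the inverse scattering length we determine all the self-adjoint extensions of the Skornyakov--Ter-Martirosyan (STM) operator.

The deficiency indices are finite, explicit and independent of the scattering length. They vanish if and only if $m\ge\mss\simeq(8.62)^{-1}$, and they equal $3$ for $\ms\le m<\mss$, where $\ms\simeq(13.607)^{-1}$. This proves a conjecture of Michelangeli and Ottolini. Each extension is given by an explicit boundary condition at the triple coincidence point, and it is bounded from below if and only if $m\ge\ms$. We also find the essential spectrum and the exact range of the Efimov and Thomas effects.

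Finally, for $m\ge\mss$ Schr\"odinger operators with local short-range potentials converge to the unique STM Hamiltonian. For $m<\mss$ the extensions are precisely the limits obtained when a short-range three-body term is allowed.
\end{abstract}

\section{Introduction}

In the theory of cold atoms a short-range force is commonly replaced by a contact condition, whose only parameter is the two-body scattering length. For three particles this condition does not always determine the dynamics. The problem is to decide when it does, and to find the missing parameters when it does not.

We consider two identical fermions of mass one and a different particle of mass $m$. In the relative coordinates $y_1,y_2\in\R^3$ and in suitable units, the kinetic energy in the center of mass frame is
\begin{equation}
\Hfree=-\Delta_{y_1}-\Delta_{y_2}-\frac{2}{m+1}\nabla_{y_1}\cdot\nabla_{y_2}.
\end{equation}
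It acts in the space $\ldf(\R^6)$ of functions which are odd under $y_1\leftrightarrow y_2$. The STM operator $\tilde H_\alpha$, $\alpha\in\R$, acts as $\Hfree$ outside the planes $\Pi_j=\{y_j=0\}$, on functions which behave as
\begin{equation}\label{BP}
u=\frac{\xi}{4\pi|y_1|}+\alpha\,\xi+o(1),\qquad y_1\to0,
\end{equation}
with a regular ``charge'' $\xi$ on $\Pi_1$. The scattering length is $-(4\pi\alpha)^{-1}$, and $\alpha=0$ is the unitary regime. The operator $\tilde H_\alpha$ is symmetric, and its self-adjoint extensions are the possible Hamiltonians of the system.

Correggi, Dell'Antonio, Finco, Michelangeli and Teta constructed in \cite{CDFMT1} one lower bounded extension for $m>\ms\simeq0.0735$, and showed that the energy form is unbounded from below for $m<\ms$. The main theorem of their paper \cite{CDFMT2} provides further lower bounded extensions $H_{0,\beta}$, depending on three real parameters, when $\alpha=0$ and $\ms<m<\mss\simeq0.116$. It does not say whether there are others. Essential self-adjointness above $\mss$ is stated there in a remark, without proof.

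For general $\alpha$, Minlos \cite{M1,M2} worked with square integrable charges and found the smaller threshold $0.0812$. Michelangeli and Ottolini \cite{MO1,MO2} showed that the correct space of charges is $H^{-1/2}(\R^3)$. They conjectured that, for $m>\ms$ and angular momentum $\ell\geq1$, the homogeneous STM equation has exactly three independent solutions in this space if $m<\mss$, all with $\ell=1$, and none if $m\ge\mss$. Their classification of the extensions for $m>\ms$ is conditional on this conjecture, which to our knowledge has remained open. Moser and Seiringer \cite{MS} proved that for $m\ge0.82$ the charges in the domain of the Hamiltonian of \cite{CDFMT1} belong to $H^{3/2}$. The essential spectrum of that Hamiltonian and the finiteness of its discrete spectrum were obtained in \cite{Y} for large $m$, and in \cite{BMO} for $m>\ms$.

The aim of this paper is to solve the extension problem for all $m>0$ and all $\alpha\in\R$, including the critical values of the mass. The answer agrees with the predictions of the physical literature. The separation of variables at unitarity is due to Efimov \cite{E}, and the three-body boundary condition in that case is discussed in \cite{WC}. Kartavtsev and Malykh \cite{KM1,KM2} derived formally the critical masses in each angular sector, as well as the correction to the boundary condition required at finite scattering length.

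We work in position space. For $\alpha=0$ the variables separate, and a weighted estimate of Kondrat'ev type \cite{K} controls the closure of $\tilde H_0$ near the triple point. For $\alpha\ne0$ they do not separate. We then multiply the wave function by a bounded factor which equals $e^{4\pi\alpha|y_j|}$ near $\Pi_j$. This removes $\alpha$ from the contact condition and produces a first order term, which turns out to be infinitesimally small with respect to $\tilde H_0$. Factors of this kind are familiar from the regularity theory of Coulomb wave functions \cite{HHS}. We also use a ground state transformation, as in \cite{AHS}.

Section 2 contains the statements and Section 3 the proofs. Appendix A deals with the critical masses. Appendix B makes the connection with the momentum space formulation of the papers quoted above.

\section{Main Results}

\subsection{The STM operator}

We set
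\[
b=\sin\omega=\frac1{m+1},\qquad c=\cos\omega,\qquad 0<\omega<\frac\pi2,\qquad\gamma=4\pi\alpha,
\]
and use the Jacobi coordinates $X=(x,z)$ defined by $y_1=x$, $y_2=bx+cz$. Then $\Hfree=-\Delta_X$, and $|y_j|$ is the distance from $\Pi_j$. The exchange of the fermions is the reflection $P(x,z)=(bx+cz,\,cx-bz)$, and we write $Pu=u\circ P$. We put $\rho=|X|$ and $\BB_R=\{\rho<R\}$.

Let $\EE$ be the space of smooth antisymmetric functions on $\R^6\setminus(\Pi_1\cup\Pi_2)$ which, near each point of $\Pi_1\setminus\{0\}$, have the form
\begin{equation}\label{class}
u=\frac{f}{|x|}+g,\qquad f,g\ \text{smooth},\qquad\nabla_xf(0,z)=0 .
\end{equation}
Then $u=f_u(z)/|x|+g_u(z)+O(|x|)$, with $f_u=f(0,\cdot)$ and $g_u=g(0,\cdot)$. For $u\in\EE$ the symbol $\Delta u$ denotes the Laplacian computed outside the planes. It is $O(|x|^{-1})$, hence locally square integrable in $\R^6\setminus\{0\}$. Condition \eqref{BP}, with the limit taken at fixed $z$, reads $g_u=\gamma f_u$, and $\xi=4\pi f_u$. We define
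\[
\dom_\alpha=\big\{u\in\EE\ \big|\ g_u=\gamma f_u,\ u\text{ has compact support in }\R^6\setminus\{0\}\big\},\qquad\tilde H_\alpha=-\Delta|_{\dom_\alpha}.
\]
The closure and the adjoint of $\tilde H_\alpha$ are denoted by $\Hmin_\alpha$ and $\Hmax_\alpha$. By Proposition \ref{pro:charges} below, the closure does not change if one admits charges in $C_0^\infty(\R^3)$, as in \cite{CDFMT2}, or in $H^{3/2}(\R^3)$, as in \cite{MO2}.

All these operators commute with the rotations $(x,z)\mapsto(Ox,Oz)$, $O\in SO(3)$. The \emph{sector} $(\ell,n)$ is the subspace with total angular momentum $\ell$ and third component $n$.

\subsection{Self-adjoint extensions of the STM operator}

Let $\chi_\ell(t;E)$ be the solution of
\begin{equation}\label{ode}
-\chi''+\frac{\ell(\ell+1)}{\sin^2t}\chi=E\chi\quad\text{on }(0,\pi/2],\qquad\chi(t)\sim t^{\ell+1}\ \text{ as }t\to0 .
\end{equation}
For $E\in\C\setminus[(\ell+2)^2,\infty)$ we set
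\begin{equation}\label{Mdef}
M_\ell(E)=\frac1{\chi_\ell(\pi/2;E)}\Big[\chi_\ell'(\pi/2;E)+\frac{(-1)^\ell}{bc}\,\chi_\ell(\omega;E)\Big].
\end{equation}

\begin{definition}[Critical masses]
For odd $\ell$, let $\ms_\ell$ and $\mss_\ell$ be the masses for which $M_\ell(0)=0$ and $M_\ell(1)=0$, respectively. We put
\[
\II=\{(\ell,n)\mid\ell\text{ odd},\ m<\mss_\ell,\ |n|\le\ell\},\qquad N=|\II|=\sum_{\ell\text{ odd},\ m<\mss_\ell}(2\ell+1).
\]
For $(\ell,n)\in\II$ we denote by $s_\ell^2$ the zero of $M_\ell$ in $(-\infty,1)$.
\end{definition}

Appendix A shows that these quantities are well defined, that $\ms_\ell<\mss_\ell$, and that both sequences decrease to $0$. Moreover $\ms_1=\ms$, $\mss_1=\mss$ and $\mss_3<\ms$. We take $s_\ell\in(0,1)$ if $m>\ms_\ell$, $s_\ell=0$ if $m=\ms_\ell$, and $s_\ell=i\tau_\ell$ with $\tau_\ell>0$ if $m<\ms_\ell$.

\begin{theorem}[Deficiency indices]\label{th:def}
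For every $m>0$ and $\alpha\in\R$ the deficiency indices of $\tilde H_\alpha$ are $(N,N)$. In particular $\tilde H_\alpha$ is essentially self-adjoint if and only if $m\ge\mss$, and $N=3$ for $\mss_3\le m<\mss$.
\end{theorem}

To describe the extensions we need some explicit functions. Write $|z|=\rho\sin t$, $|x|=\rho\cos t$, and let
\begin{equation}\label{U}
U_\sigma=(1-P)\bigg[\frac{\rho^\sigma}{|x||z|}\,\frac{\chi_\ell(t;\sigma^2)}{\chi_\ell(\pi/2;\sigma^2)}\,Y_\ell^n\Big(\frac z{|z|}\Big)\bigg].
\end{equation}
This function is homogeneous of degree $\sigma-2$, and its restriction to $\Sp^5$ depends only on $\sigma^2$. Fix $(\ell,n)\in\II$. Write $s=s_\ell$, $\tau=\tau_\ell$ and $\nu=\|U_s\|^{-1}_{L^2(\Sp^5)}$, and define
\begin{equation}\label{vpm}
(v^-_{\ell n},v^+_{\ell n})=\nu\times
\begin{cases}
\big(\frac1{2s}U_{-s},\ U_s\big),&0<s<1,\\[2pt]
\big(-\partial_\sigma U_\sigma|_{\sigma=0},\ U_0\big),&s=0,\\[2pt]
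\big(\frac12(U_{i\tau}+U_{-i\tau}),\ \frac1{2i\tau}(U_{i\tau}-U_{-i\tau})\big),&s=i\tau .
\end{cases}
\end{equation}
Thus $v^\pm_{\ell n}=\rho^{-2}r^\pm(\rho)\,\Phi_{\ell n}(X/\rho)$ with $\|\Phi_{\ell n}\|_{L^2(\Sp^5)}=1$. In the three cases the pair $(r^-,r^+)$ is
\[
\Big(\frac{\rho^{-s}}{2s},\ \rho^s\Big),\qquad(-\log\rho,\ 1),\qquad\Big(\cos(\tau\log\rho),\ \frac{\sin(\tau\log\rho)}\tau\Big).
\]
We define $\tilde v^\pm_{\ell n}$ by the same formulas \eqref{vpm}, with $U_\sigma$ replaced by
\begin{equation}\label{Utilde}
\tilde U_\sigma=-\frac{U_{\sigma+1}}{M_\ell((\sigma+1)^2)} .
\end{equation}
The only exception is $s=1/2$, $\sigma=-1/2$. There the denominator vanishes, and we put $\tilde U_{-1/2}=-\partial_\sigma U_\sigma|_{\sigma=1/2}/M_\ell'(1/4)$.

\begin{theorem}[Classification of the extensions]\label{th:class}
Let $m>0$ and $\alpha\in\R$.
\begin{enumerate}[(i)]
\item For each $u\in\dom(\Hmax_\alpha)$ there is a unique pair $(A,B)\in\C^N\oplus\C^N$ such that
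\begin{equation}\label{expansion}
u=\sum_{(\ell,n)\in\II}\Big[A_{\ell n}\big(v^-_{\ell n}+4\pi\alpha\,\tilde v^-_{\ell n}\big)+B_{\ell n}v^+_{\ell n}\Big]+u_{\rm reg},
\end{equation}
where $\rho^{\delta-2}u_{\rm reg}\in L^2(\BB_1)$ for every $\delta>0$. The map $u\mapsto(A,B)$ is onto, and its kernel is $\dom(\Hmin_\alpha)$.
\item If $u,u'\in\dom(\Hmax_\alpha)$ have coefficients $(A,B)$ and $(A',B')$, then
\begin{equation}\label{sympl}
(u,\Hmax_\alpha u')-(\Hmax_\alpha u,u')=(A,B')_{\C^N}-(B,A')_{\C^N}.
\end{equation}
\item The self-adjoint extensions of $\tilde H_\alpha$ are exactly the restrictions $H_{\alpha,\LL}$ of $\Hmax_\alpha$ to $\{u\mid(A,B)\in\LL\}$, where
\[
\LL=\{(A,B)\mid B-iA=\mathcal U(B+iA)\}
\]
and $\mathcal U$ ranges over the unitary $N\times N$ matrices.
\end{enumerate}
\end{theorem}

For $N=0$ we understand $H_{\alpha,\LL}=\Hmin_\alpha$. We call $\LL$ \emph{diagonal} if $\mathcal U$ is diagonal, that is, if $H_{\alpha,\LL}$ is reduced by the sectors.

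\begin{remark}[Comparison with \cite{CDFMT2}]
For $\ms<m<\mss$ the extensions depend on nine real parameters, whatever the value of $\alpha$. The generic one is given by $B=\beta A$, with $\beta$ a Hermitian $3\times3$ matrix. The operators of \cite{CDFMT2} have $\alpha=0$ and diagonal $\LL$.
\end{remark}

\begin{remark}[The threshold of Minlos]
The charge of $v^-_{1n}$ is proportional to $|z|^{-1-s_1}Y_1^n$. It is locally square integrable only if $s_1<1/2$, that is, for $m<0.0812\ldots$, which is the threshold of \cite{M1}. For $1/2\le s_1<1$ the term $\alpha\|\xi\|^2$ of the usual energy form is infinite on such charges, but the extensions exist nevertheless. In this range $\tilde v^-$ is at least as singular as $v^+$ and cannot be omitted from \eqref{expansion}, as predicted in \cite{KM1}.
\end{remark}

We now relate these results to the STM integral equation. For $\lambda>0$ and $\xi\in H^{-1/2}(\R^3)$ let
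\begin{gather*}
G_\lambda\xi=(-\Delta+\lambda)^{-1}\big(\delta(x)\xi(z)\big),\qquad\GG_\lambda\xi=(1-P)G_\lambda\xi,\\
T_\lambda\xi=\frac1{4\pi}\sqrt{\lambda-\Delta_z}\,\xi+(PG_\lambda\xi)\big|_{\Pi_1}.
\end{gather*}
The last term is a smooth function of $z\neq0$. In the Fourier variable conjugate to $y_2=cz$,
\[
(2\pi)^3\,\widehat{T_\lambda\xi}(p)=2\pi^2\sqrt{c^2p^2+\lambda}\;\hat\xi(p)+\int_{\R^3}\frac{\hat\xi(q)\dd q}{p^2+q^2+2b\,p\cdot q+\lambda}.
\]
Up to the factor $(2\pi)^3$, which can be absorbed in $\alpha$, this is the charge operator of \cite{CDFMT2,MO2}.

\begin{proposition}[The charge equation]\label{pro:charges}
Let $m>0$, $\alpha\in\R$ and $\lambda>0$.
\begin{enumerate}[(i)]
\item $\dom(\Hmax_\alpha)$ consists of the functions $u=w+\GG_\lambda\xi$ with $w\in\hdf(\R^6)$, $\xi\in H^{-1/2}(\R^3)$ and $w|_{\Pi_1}=(T_\lambda+\alpha)\xi$ in $\R^3\setminus\{0\}$. On such functions $(\Hmax_\alpha+\lambda)u=(\Hfree+\lambda)w$.
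\item If in addition $\xi\in H^{3/2}(\R^3)$, then $u\in\dom(\Hmin_\alpha)$.
\item Let $m\ge\ms$ and let $\lambda$ be large enough. The solutions $\xi\in H^{-1/2}(\R^3)$ of $(T_\lambda+\alpha)\xi=0$ with angular momentum $\ell\ge1$ form a space of dimension $3$ if $\ell=1$ and $m<\mss$, and of dimension $0$ otherwise.
\end{enumerate}
\end{proposition}

Statement (iii) proves the conjecture of \cite{MO2}.

\subsection{Spectrum}

Let $\Sigma=-(4\pi\alpha)^2$ if $\alpha<0$, and $\Sigma=0$ if $\alpha\ge0$.

\begin{theorem}[Stability, Efimov and Thomas effects]\label{th:spec}
For every $m>0$, $\alpha\in\R$ and $\LL$:
\begin{enumerate}[(i)]
\item the essential spectrum of $H_{\alpha,\LL}$ is $[\Sigma,\infty)$;
\item $H_{\alpha,\LL}$ is bounded from below if and only if $m\ge\ms$;
\item the eigenvalues accumulate at $\Sigma$ from below if and only if $\alpha=0$ and $m<\ms$;
\item as $\lambda\to\infty$, the number of eigenvalues in $(-\lambda,\Sigma-1)$ is
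\[
\frac{\log\lambda}{2\pi}\sum_{\ell\text{ odd},\ m<\ms_\ell}(2\ell+1)\,\tau_\ell+O(1).
\]
\end{enumerate}
\end{theorem}

At unitarity the eigenvalues can be computed. For $\kappa>0$ let $\mathcal M_\kappa$ be the space of all $(A,B)$ such that each pair $(A_{\ell n},B_{\ell n})$ is a multiple of
\begin{equation}\label{Mkappa}
\begin{cases}
\big(2s\,\Gamma(1+s),\ -\Gamma(1-s)(\kappa/2)^{2s}\big),&0<s<1,\\
\big(1,\ \Gamma'(1)-\log(\kappa/2)\big),&s=0,\\
(\sin\psi,\ \tau\cos\psi),\quad\psi=\tau\log(\kappa/2)-\arg\Gamma(1+i\tau),&s=i\tau,
\end{cases}
\end{equation}
with $s=s_\ell$.

\begin{proposition}[Eigenvalues]\label{pro:eig}
\begin{enumerate}[(i)]
\item For every $m$, $\LL$ and $\kappa>0$ one has $\dim\ker(H_{0,\LL}+\kappa^2)=\dim(\LL\cap\mathcal M_\kappa)$.
\item Let $\LL$ be diagonal and let $s_\ell=i\tau$. Write the boundary condition in the sector $(\ell,n)$ as $(A_{\ell n},B_{\ell n})\in\C\,(\sin\theta,\tau\cos\theta)$ with $\theta\in\R$, and set
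\[
\kappa_k=2\exp\frac{\theta+\arg\Gamma(1+i\tau)+k\pi}{\tau},\qquad k\in\mathbb Z .
\]
For $\alpha=0$ the negative eigenvalues in this sector are the numbers $-\kappa_k^2$. For any $\alpha$, those lying below a suitable constant are simple and form a sequence $E_k=-\kappa_k^2+O(\kappa_k)$, $k\to+\infty$.
\end{enumerate}
\end{proposition}

For three bosons a geometric law of this kind goes back to Minlos and Faddeev \cite{MF}.

\subsection{Zero-range limit}

Let $V_\eps$ be real radial potentials on $\R^3$, supported in $|x|\le\eps$, with $|V_\eps|\le C\eps^{-2}$. Assume that $-\Delta\psi+V_\eps\psi=0$ has a radial solution $\psi_\eps\in H^2_{\rm loc}(\R^3)$ such that
\[
\psi_\eps(x)=|x|^{-1}+\gamma_\eps\quad\text{for }|x|\ge\eps,\qquad\gamma_\eps\to4\pi\alpha\quad\text{as }\eps\to0 .
\]
In other words, the inverse scattering length converges. An example is the square well $V_\eps=-(\frac{\pi}{2\eps}-8\alpha)^2\one_{|x|\le\eps}$. We set
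\[
H^\eps=\Hfree+V_\eps(y_1)+V_\eps(y_2),\qquad\dom(H^\eps)=\hdf(\R^6).
\]
By a \emph{three-body term} we mean a family of bounded self-adjoint operators $W_\eps$ on $\ldf(\R^6)$ such that $W_\eps=\one_{\BB_{R_\eps}}W_\eps\one_{\BB_{R_\eps}}$ for some $R_\eps\to0$. No uniform bound on $W_\eps$ is required.

\begin{theorem}[Short-range approximation]\label{th:limit}
\begin{enumerate}[(i)]
\item If $m\ge\mss$, then $H^\eps\to\Hmin_\alpha$ in the strong resolvent sense. The same holds for $H^\eps+W_\eps$, with any three-body term.
\item Let $m>0$. A self-adjoint operator is the strong resolvent limit of $H^\eps+W_\eps$ for some three-body term if and only if it is one of the operators $H_{\alpha,\LL}$. The term $W_\eps$ can be chosen of rank at most $2N$.
\end{enumerate}
\end{theorem}

Thus $\mss$ is exactly the threshold for the limit to be independent of three-body forces. The finite rank term in (ii) plays the role of the three-body counterterm of \cite{BHK}. For $m<\mss$ we do not determine which extension, if any, is selected by $W_\eps=0$.

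\section{Proofs}

Scalar products are antilinear in the first entry. Constants may depend on $m$, on $\alpha$ and on the cut-off functions.

\subsection{Green's formula and the angular operator}

Fix a function $d$ on $\R^6$ with the following properties. It is homogeneous of degree one, and invariant under $P$ and under the rotations. It is smooth and positive outside the planes, and equal to $|y_j|$ in a conic neighborhood of $\Pi_j\setminus\{0\}$. Outside the planes we set
\[
Du=\frac{\nabla(d\,u)}{d},\qquad Q=-d\,\Delta\frac1d=\frac{\Delta d}{d}-\frac{2|\nabla d|^2}{d^2}.
\]
The function $Q$ is homogeneous of degree $-2$ and vanishes near $\Pi_j\setminus\{0\}$. Hence $|Q|\le C\rho^{-2}$.

Let $u,v\in\EE$, one of them with compact support in $\R^6\setminus\{0\}$. We have
\[
-\Delta u=-d\,\nabla\cdot\big(d^{-2}\nabla(d\,u)\big)+Qu .
\]
Multiply by $\bar v$ and integrate by parts in the region $|y_1|,|y_2|>\eps$. By \eqref{class}, $|x|v\to f_v$ and $\partial_{|x|}(|x|u)\to g_u$ as $x\to0$. The two planes give equal contributions, so that
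\begin{equation}\label{green1}
(v,-\Delta u)=(Dv,Du)+(v,Qu)+8\pi\int_{\R^3}\bar f_v\,g_u\dd z .
\end{equation}
Consequently
\begin{equation}\label{green2}
(v,-\Delta u)-(-\Delta v,u)=8\pi\int_{\R^3}\big(\bar f_vg_u-\bar g_vf_u\big)\dd z ,
\end{equation}
and $\tilde H_\alpha$ is symmetric.

Multiplication by a smooth function of $\rho$ preserves $\EE$ and the condition $g_u=\gamma f_u$. The map $u\mapsto F=\rho^2u$ is unitary from $\ldf(\R^6)$ onto $L^2(\R_+,\rho\dd\rho;\ldf(\Sp^5))$, and it transforms $-\Delta$ into
\begin{equation}\label{polar}
-\partial_\rho^2-\rho^{-1}\partial_\rho+\rho^{-2}\Lambda,\qquad\Lambda=-\Delta_{\Sp^5}+4 .
\end{equation}
Let $\CC$ be the space of restrictions to $\Sp^5$ of homogeneous elements of $\EE$. Each $\Phi\in\CC$ has boundary values $f_\Phi,g_\Phi$ on $\Sp^2=\Sp^5\cap\Pi_1$. Applying \eqref{green2} to the products of $\Phi,\Psi\in\CC$ with a real radial cut-off, we get
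\begin{equation}\label{green3}
(\Psi,\Lambda\Phi)-(\Lambda\Psi,\Phi)=8\pi\int_{\Sp^2}\big(\bar f_\Psi g_\Phi-\bar g_\Psi f_\Phi\big).
\end{equation}
Hence $\Lambda$ is symmetric on $\CC_\eta=\{\Phi\in\CC\mid g_\Phi=\eta f_\Phi\}$ for every $\eta\in\R$. We denote its closure by $\Lambda_\eta$. If $u\in\dom_\alpha$, then $F(\rho,\cdot)\in\CC_{\gamma\rho}$ for each $\rho$. An integration by parts in $\rho$ gives
\begin{equation}\label{form}
(u,\tilde H_\alpha u)=\int_0^\infty\Big(\|\partial_\rho F\|^2_{L^2(\Sp^5)}+\rho^{-2}(F,\Lambda_{\gamma\rho}F)_{L^2(\Sp^5)}\Big)\rho\dd\rho .
\end{equation}

Next we examine the functions \eqref{U}. By \eqref{ode}, the function in square brackets is harmonic for $x\ne0$. It is smooth across $z=0$, because $\chi_\ell$ is $t^{\ell+1}$ times an even analytic function. Splitting $\chi_\ell$ into its even and odd parts about $t=\pi/2$, we see that it has the form \eqref{class}, with $f$ and $g$ smooth functions of $(|x|^2,z)$. Moreover $t=\pi/2-|x|/|z|+O(|x|^3)$ near $\Pi_1$, while $t=\omega$ at the point $P(0,z)=(cz,-bz)$. Therefore $U_\sigma\in\EE$, $\Delta U_\sigma=0$, and
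\begin{equation}\label{bvU}
f_{U_\sigma}=|z|^{\sigma-1}Y_\ell^n,\qquad g_{U_\sigma}=-M_\ell(\sigma^2)\,|z|^{\sigma-2}Y_\ell^n .
\end{equation}

\begin{lemma}[The angular operator]\label{lem:ang}
The operator $\Lambda_\eta$ is self-adjoint and has compact resolvent. A number $E\in\C\setminus[(\ell+2)^2,\infty)$ is an eigenvalue in the sector $(\ell,n)$ if and only if $M_\ell(E)=-\eta$. It is then simple in that sector, with eigenfunction $U_{\sqrt E}|_{\Sp^5}$. Moreover:
\begin{enumerate}[a)]
\item $\Lambda_\eta\ge\ell(\ell+1)-(|\eta|+1/(bc))^2$ in the sector $(\ell,n)$;
\item there is $\eta_0>0$ such that $\Lambda_\eta\ge0$ for $\eta\ge\eta_0$ and $\Lambda_\eta\ge-\eta^2$ for $\eta\le-\eta_0$;
\item $\Lambda_\eta\ge-C(|\eta|+\eta^2)$ on the sum of the sectors with $\ell$ even or $m\ge\ms_\ell$;
\item the eigenvalues of $\Lambda_0$ below $1$, repeated according to multiplicity, are the numbers $s_\ell^2$, $(\ell,n)\in\II$.
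\end{enumerate}
\end{lemma}

\begin{proof}
We work in a fixed sector. Let $\Lambda_\infty$ be the operator $\Lambda$ with domain $H^2(\Sp^5)$. Its eigenvalues are of the form $(j+2)^2$ with $j\ge\ell$. The trace on $\Sp^2$ of a function in the sector is a multiple of $Y_\ell^n$, and the coefficient is a nonzero continuous functional on $H^2$. Smooth functions are dense in its kernel. Hence the restriction $\dot\Lambda$ of $\Lambda_\infty$ to this kernel is a closed symmetric operator with deficiency indices $(1,1)$, and $\dot\Lambda\subset\Lambda_\eta$.

The space $\CC_\eta$ contains functions with $f_\Phi\ne0$: it suffices to add a smooth function with a suitable trace to some $U_\sigma|_{\Sp^5}$. These functions are not in $H^2$. Thus $\Lambda_\eta$ is a proper closed symmetric extension of $\dot\Lambda$, and so it is self-adjoint. Its resolvent differs from that of $\Lambda_\infty$ by an operator of rank one, and is therefore compact in the sector.

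For $E\notin[(\ell+2)^2,\infty)$ the space $\ker(\dot\Lambda^*-E)$ is one-dimensional. By \eqref{green3} it is spanned by $U_{\sqrt E}|_{\Sp^5}$. By \eqref{green3} and \eqref{bvU}, this function is an eigenfunction of $\Lambda_\eta=\Lambda_\eta^*$ if and only if $M_\ell(E)=-\eta$.

Now let $E\le\ell(\ell+1)$ be an eigenvalue and put $k=\sqrt{\ell(\ell+1)-E}$. Lemma \ref{lem:M}\,b) gives
\begin{equation}\label{etak}
-\eta\ge k\quad(\ell\text{ even}),\qquad-\eta\ge k-\frac{e^{-k(\pi/2-\omega)}}{bc}\quad(\ell\text{ odd}).
\end{equation}
This proves a), which in turn implies that the resolvent is compact on the whole space. It also shows that $\Lambda_\eta\geq0$ for $\eta>1/(bc)$. Suppose that $\eta<0$ and $E<-\eta^2$. For even $\ell$ we have $k>|\eta|$, against \eqref{etak}. For odd $\ell$ we have $k\ge\sqrt{\eta^2+2}$, which contradicts \eqref{etak} when $|\eta|$ is large, uniformly in $\ell$. This proves b).

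Let $\ell_0$ be the smallest odd $\ell$ with $m\ge\ms_\ell$. Then $M_{\ell_0}(0)\ge0$, $M_{\ell_0}'<0$ and $M_{\ell_0}(-\kappa^2)\ge\kappa-1/(bc)$. Hence $M_{\ell_0}(-\kappa^2)\ge c_0\min(\kappa,\kappa^2)$ for all $\kappa>0$, with some $c_0\in(0,1]$. By Lemma \ref{lem:M} the same bound holds for odd $\ell>\ell_0$ and for even $\ell$. An eigenvalue $-\kappa^2$ in these sectors thus satisfies $c_0\min(\kappa,\kappa^2)\le|\eta|$, which is c). Finally, d) follows from Lemma \ref{lem:M}\,c) and Proposition \ref{pro:masses}.
\end{proof}

We record a local estimate. Let $\zeta=\zeta(\rho)\in C_0^\infty(0,\infty)$ be real, and let $u\in\EE$ satisfy $g_u=\gamma f_u$. Integration by parts in $\rho$ yields
\begin{equation}\label{ims}
(\zeta u,-\Delta(\zeta u))=\Re(\zeta^2u,-\Delta u)+\|\zeta'u\|^2 .
\end{equation}
Combining this with \eqref{form} and Lemma \ref{lem:ang}\,a), we obtain
\begin{equation}\label{cacc}
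\|\zeta\,\partial_\rho u\|\le C\big(\|u\|_{L^2(\operatorname{supp}\zeta)}+\|\Delta u\|_{L^2(\operatorname{supp}\zeta)}\big).
\end{equation}

\subsection{Deficiency indices}

\begin{lemma}[The unitary case]\label{lem:zero}
The deficiency indices of $\tilde H_0$ are $(N,N)$. For $v\in\dom_0$, $0<\delta\le2$ and $\eps>0$,
\begin{gather}
\|\rho^{\delta-2}v\|\le C_\delta\big(\|\tilde H_0v\|+\|v\|\big),\label{weight}\\
\|Dv\|+\|\rho^{-1}v\|\le\eps\|\tilde H_0v\|+C_\eps\|v\|.\label{inf}
\end{gather}
For every $R$, the operator $\one_{\BB_R}$ is compact from $\dom(\Hmin_0)$, with the graph norm, to $L^2$.
\end{lemma}

\begin{proof}
Let $e_j$ be an orthonormal basis of eigenfunctions of $\Lambda_0$, with eigenvalues $\mu_j$. Define
\[
h_j=-\partial_\rho^2-\rho^{-1}\partial_\rho+\mu_j\rho^{-2}\qquad\text{on }C_0^\infty(0,\infty)\subset L^2(\R_+,\rho\dd\rho).
\]
If $v\in\dom_0$ and $F=\rho^2v$, then $F_j=(e_j,F(\rho,\cdot))$ belongs to $C_0^\infty(0,\infty)$. By \eqref{polar}, the corresponding component of $\tilde H_0v$ is $h_jF_j$. Conversely, $\CC_0$ is a core for $\Lambda_0$. So for $a\in C_0^\infty(0,\infty)$ the function $\rho^{-2}a(\rho)e_j$ is a limit in the graph norm of elements of $\dom_0$. Therefore
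\begin{equation}\label{sep}
\Hmin_0\cong\bigoplus_j\overline{h_j}.
\end{equation}
The equation $h_ja=0$ has the solutions $\rho^{\pm\sqrt{\mu_j}}$, or $1$ and $\log\rho$ if $\mu_j=0$. Thus $h_j$ is in the limit point case at infinity, and it is in the limit circle case at $0$ if and only if $\mu_j<1$. By Weyl's theory \cite[Appendix to X.1]{RS} and Lemma \ref{lem:ang}\,d), the deficiency indices are $(N,N)$.

It suffices to prove \eqref{weight} for small $\delta$, so we may assume that $\delta<1$ and $(1-\delta)^2\notin\sigma(\Lambda_0)$. Put $\rho=e^r$ and $F_j=e^{(1-\delta)r}a_j(r)$. By Plancherel's theorem,
\[
\|\rho^{\delta-2}v\|^2=\sum_j\int_\R|\hat a_j(k)|^2\dd k,\qquad
\|\rho^\delta\tilde H_0v\|^2=\sum_j\int_\R\big|\mu_j-(1-\delta+ik)^2\big|^2|\hat a_j(k)|^2\dd k .
\]
The parabola $\{(1-\delta+ik)^2\mid k\in\R\}$ has positive distance from $\sigma(\Lambda_0)$. Hence $\|\rho^{\delta-2}v\|\le C\|\rho^\delta\tilde H_0v\|$. We apply this inequality to $\zeta_0v$, where from now on $\zeta_0(\rho)$ is a smooth real cut-off equal to $1$ for $\rho\le1$ and to $0$ for $\rho\ge2$. The commutator is bounded by \eqref{cacc}, and \eqref{weight} follows.

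Since $\rho^{-1}\le\eps\rho^{-3/2}+\eps^{-1}$, the bound on $\|\rho^{-1}v\|$ in \eqref{inf} follows from \eqref{weight}. The bound on $\|Dv\|$ then follows from \eqref{green1}, which gives
\[
\|Dv\|^2\le\|v\|\,\|\tilde H_0v\|+C\|\rho^{-1}v\|^2 .
\]

Finally, by \eqref{form} and \eqref{inf}, the quantity
\[
\sum_j\int_0^\infty\big(|F_j'|^2+(1+|\mu_j|)\rho^{-2}|F_j|^2\big)\rho\dd\rho
\]
is bounded by a constant times the squared graph norm of $v$. As $\mu_j\to\infty$, compactness follows from Rellich's theorem in one variable.
\end{proof}

Let $\varphi=\varrho(d)$, where $\varrho$ is smooth and real, $\varrho(r)=r$ for $r\le1$, and $\varrho$ is constant for $r\ge2$. Both $\varphi$ and $\nabla\varphi$ are bounded.

\begin{lemma}[Removal of the scattering length]\label{lem:gauge}
One has $\dom_\alpha=e^{\gamma\varphi}\dom_0$ and $e^{-\gamma\varphi}\tilde H_\alpha e^{\gamma\varphi}=\tilde H_0+K_\gamma$, where
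\begin{equation}\label{K}
\|K_\gamma v\|\le C(|\gamma|+\gamma^2)\big(\|Dv\|+\|\rho^{-1}v\|+\|v\|\big),\qquad v\in\dom_0,
\end{equation}
with $C$ independent of $\gamma$.
\end{lemma}

\begin{proof}
Near $\Pi_1\setminus\{0\}$ we have $\varphi=|x|$, and
\[
e^{\gamma|x|}\Big(\frac f{|x|}+g\Big)=\frac{f\cosh\gamma|x|+g\,|x|\sinh\gamma|x|}{|x|}+\Big(g\cosh\gamma|x|+f\,\frac{\sinh\gamma|x|}{|x|}\Big).
\]
This is again of the form \eqref{class}, with boundary values $f_u$ and $g_u+\gamma f_u$. The first claim follows. Outside the planes,
\[
K_\gamma v=-\gamma\,(2\nabla\varphi\cdot\nabla v+v\,\Delta\varphi)-\gamma^2|\nabla\varphi|^2v .
\]
The two terms in parentheses are separately of order $|x|^{-2}$, but their singularities cancel:
\[
2\nabla\varphi\cdot\nabla v+v\,\Delta\varphi=2\nabla\varphi\cdot Dv+\big(\varrho''(d)|\nabla d|^2+\varrho'(d)\,d\,Q\big)v .
\]
Since $|d\,Q|\le C\rho^{-1}$, we obtain \eqref{K}.
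\end{proof}

\begin{proof}[Proof of Theorem \ref{th:def}]
By \eqref{inf} and \eqref{K}, $K_\gamma$ has relative bound zero with respect to $\tilde H_0$. It extends to $\dom(\Hmin_0)$, and
\begin{equation}\label{similar}
\dom(\Hmin_\alpha)=e^{\gamma\varphi}\dom(\Hmin_0),\qquad\Hmin_\alpha=e^{\gamma\varphi}(\Hmin_0+K_\gamma)e^{-\gamma\varphi}.
\end{equation}
For real $\lambda$ with $|\lambda|$ large we have $\|K_\gamma v\|\le\frac12\|(\Hmin_0-i\lambda)v\|$. The range of $\Hmin_0-i\lambda$ is closed and has codimension $N$. Define $S=K_\gamma(\Hmin_0-i\lambda)^{-1}$ on this range, and $S=0$ on its orthogonal complement. Then $\|S\|\le\frac12$ and
\[
\operatorname{Ran}(\Hmin_\alpha-i\lambda)=e^{\gamma\varphi}(1+S)\operatorname{Ran}(\Hmin_0-i\lambda).
\]
The operator $e^{\gamma\varphi}(1+S)$ is bounded and has a bounded inverse. Hence the left-hand side has codimension $N$, for both signs of $\lambda$.
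\end{proof}

\subsection{The boundary condition at the triple coincidence point}

\begin{proof}[Proof of Theorem \ref{th:class}]
We construct a basis of $\dom(\Hmax_\alpha)$ modulo $\dom(\Hmin_\alpha)$. Fix $(\ell,n)\in\II$ and drop the indices.

First, \eqref{Utilde} is well defined at $\sigma=\pm s$. Indeed, $M_\ell$ has no nonreal zeros, since $\Lambda_0$ is self-adjoint. Its only zero in $(-\infty,9)$ is $s^2$, which is simple by Lemma \ref{lem:M}\,a). Finally, $(1\pm s)^2=s^2$ occurs only in the exceptional case $\sigma=-s=-1/2$. From \eqref{bvU}, differentiated in $\sigma$ when $s=0$ or $s=1/2$, we get in all cases
\[
\Delta v^\pm=\Delta\tilde v^\pm=0,\qquad g_{v^\pm}=0,\qquad g_{\tilde v^\pm}=f_{v^\pm}.
\]
Let $h$ be a smooth real function of $|x|/|z|$, equal to $1$ near $0$ and to $0$ for $|x|/|z|\ge c/(2b)$. It vanishes near $\Pi_2\setminus\{0\}$. The function
\[
\hat v^\pm=(1-P)\big[h\,f_{\tilde v^\pm}(z)\big]
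\]
is smooth outside the origin, with $f_{\hat v^\pm}=0$ and $g_{\hat v^\pm}=f_{\tilde v^\pm}$. It is a combination of homogeneous functions of degree $\pm s$, possibly multiplied by a logarithm. Since $|\Re s|<1$, we have $\Delta\hat v^\pm\in L^2(\BB_2)$. We set
\begin{equation}\label{upm}
u^\pm_\alpha=\zeta_0\,\big(v^\pm+\gamma\tilde v^\pm+\gamma^2\hat v^\pm\big).
\end{equation}
Then $u_\alpha^\pm\in\EE$ satisfies $g=\gamma f$, and both $u_\alpha^\pm$ and $\Delta u^\pm_\alpha$ are in $L^2(\R^6)$. By \eqref{green2}, $u^\pm_\alpha\in\dom(\Hmax_\alpha)$ and $\Hmax_\alpha u^\pm_\alpha=-\Delta u^\pm_\alpha$.

Denote the left-hand side of \eqref{sympl} by $[u,u']$. This form is rotation invariant, and the functions \eqref{upm} transform like $Y_\ell^n$. Hence different sectors are orthogonal for the form, and its values do not depend on $n$. For $n=0$ the functions \eqref{upm} are real, so $[u_\alpha^+,u_\alpha^+]=[u_\alpha^-,u_\alpha^-]=0$.

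To compute the remaining value, let $\theta_\eps=1-\zeta_0(\rho/\eps)$ and apply \eqref{green2} to $\theta_\eps u_\alpha^-$ and $u_\alpha^+$. After an integration by parts in $\rho$,
\[
[u_\alpha^-,u_\alpha^+]=\lim_{\eps\to0}\int_{\R^6}\theta_\eps'(\rho)\Big(\overline{u_\alpha^-}\,\partial_\rho u_\alpha^+-u_\alpha^+\,\partial_\rho\overline{u_\alpha^-}\Big)\dd X .
\]
The leading terms $v^\pm$ contribute $\rho\,(r^-\partial_\rho r^+-r^+\partial_\rho r^-)=1$. Every other term has an additional power of $\rho$ and contributes $O(\eps\log^2\eps)$. Thus $[u_\alpha^-,u_\alpha^+]=1$.

The form is therefore nondegenerate on the span of the $2N$ functions \eqref{upm}. It vanishes when one entry is in $\dom(\Hmin_\alpha)$. So these functions are independent modulo $\dom(\Hmin_\alpha)$, and by Theorem \ref{th:def} they form a basis of the quotient. Every $u\in\dom(\Hmax_\alpha)$ can be written uniquely as
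\begin{equation}\label{decomp}
u=u_{\min}+\sum_{(\ell,n)\in\II}\big(A_{\ell n}u^-_{\alpha,\ell n}+B_{\ell n}u^+_{\alpha,\ell n}\big),\qquad u_{\min}\in\dom(\Hmin_\alpha),
\end{equation}
and \eqref{sympl} holds with these coefficients.

By \eqref{weight} and \eqref{similar}, $\rho^{\delta-2}u_{\min}\in L^2(\BB_1)$ for every $\delta>0$. By homogeneity the same is true of $\tilde v^+$ and $\hat v^\pm$. This gives \eqref{expansion}. If $(A,B)\ne0$ and $\delta$ is small, the sum in \eqref{expansion} multiplied by $\rho^{\delta-2}$ is not in $L^2(\BB_1)$, as its leading term in any sector shows. Hence \eqref{expansion} determines $(A,B)$. This proves (i) and (ii).

The self-adjoint extensions correspond to the $N$-dimensional subspaces on which the form \eqref{sympl} vanishes. The form vanishes on a subspace exactly when $|B-iA|=|B+iA|$ on it, and (iii) follows.
\end{proof}

The decomposition \eqref{decomp} has three further consequences. The coefficients $A,B$ and the component $u_{\min}$ depend continuously on $u$ in the graph norm. The operator $\one_{\BB_R}$ is compact on $\dom(\Hmax_\alpha)$, by Lemma \ref{lem:zero} and \eqref{similar}. Finally, $\dom_\alpha$ and the functions \eqref{upm} span a core for $\Hmax_\alpha$.

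Let now $\zeta(\rho)$ be smooth, real, and constant near $0$ and near $\infty$. Arguing on this core and using \eqref{cacc}, we see that multiplication by $\zeta$ is continuous on $\dom(\Hmax_\alpha)$ and multiplies $(A,B)$ by $\zeta(0)$. Moreover \eqref{ims} holds for $u\in\dom(\Hmax_\alpha)$, and
\begin{equation}\label{comm}
\|\Hmax_\alpha(\zeta u)-\zeta\Hmax_\alpha u\|\le C\big(\|u\|_{L^2(\BB_R)}+\|\Hmax_\alpha u\|\big)\qquad\text{if }\operatorname{supp}\zeta'\subset(0,R).
\end{equation}

\subsection{Spectral properties}

The next lemma does not require the Hamiltonian to be bounded from below.

\begin{lemma}[Spectrum below a threshold]\label{lem:finite}
Suppose that $\Lambda_{\gamma\rho}\ge\Sigma'\rho^2$ for all $\rho\ge R$. Then for every $\lambda>0$ the spectral subspace $\mathcal V$ of $H_{\alpha,\LL}$ for the interval $(\Sigma'-\lambda,\Sigma')$ is finite dimensional.
\end{lemma}

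\begin{proof}
Let $T=H_{\alpha,\LL}-\Sigma'$ and $|u|_R=\|u\|_{L^2(\BB_{2R})}$. Choose a smooth $\zeta(\rho)$ equal to $0$ for $\rho\le R$ and to $1$ for $\rho\ge2R$. By \eqref{form} and the hypothesis,
\[
(\zeta u,T\zeta u)\ge J(u)^2,\qquad J(u):=\|\rho^{-2}\partial_\rho(\rho^2\zeta u)\| .
\]
This holds first on the core described above, and then on $\dom(T)$ by continuity. Using \eqref{ims} we find
\[
(u,Tu)=\Re\big((1-\zeta^2)u,Tu\big)+(\zeta u,T\zeta u)-\|\zeta'u\|^2\ge J(u)^2-C|u|_R\|Tu\|-C|u|_R^2 .
\]
For $u\in\mathcal V$ the spectral theorem gives $\|Tu\|^2\le-\lambda(u,Tu)$. Hence
\[
\lambda^{-1}\|Tu\|^2+J(u)^2\le C|u|_R\|Tu\|+C|u|_R^2,
\]
and so $\|Tu\|+J(u)\le C|u|_R$. Since $T$ is injective on $\mathcal V$, it follows that $|\cdot|_R$ is a norm on $\mathcal V$. Integrating $\partial_\rho(\rho^2\zeta u)$ from $\rho=R$, we also get $\|u\|_{L^2(\BB_{4R})}\le C|u|_R$.

Let $\zeta_1(\rho)$ be a cut-off equal to $1$ on $\BB_{2R}$ and supported in $\BB_{3R}$. By \eqref{comm}, the graph norm of $\zeta_1u$ is at most $C|u|_R$. Since $\one_{\BB_{2R}}$ is compact on $\dom(\Hmax_\alpha)$, the unit ball of $(\mathcal V,|\cdot|_R)$ is totally bounded. Therefore $\dim\mathcal V<\infty$.
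\end{proof}

By Lemma \ref{lem:ang}, the hypothesis holds with $\Sigma'=\Sigma$ if $\alpha\ne0$ or $m\ge\ms$. For $\alpha=0$ it holds with every $\Sigma'<0$. In all cases the spectrum below $\Sigma$ is discrete.

\begin{lemma}[Dependence on $\alpha$]\label{lem:lip}
For fixed $m$ and $\LL$, and for $|\alpha|\le1$,
\[
\|(H_{\alpha,\LL}-i)^{-1}-(H_{0,\LL}-i)^{-1}\|\le C|\alpha| .
\]
\end{lemma}

\begin{proof}
Let $u=(H_{0,\LL}-i)^{-1}\psi$ and decompose it as in \eqref{decomp}. Define $u'\in\dom(H_{\alpha,\LL})$ by replacing $u_{\min}$ with $e^{\gamma\varphi}u_{\min}$ and $u_0^\pm$ with $u^\pm_\alpha$. By \eqref{K}, \eqref{similar} and \eqref{upm},
\[
\|u'-u\|+\|(H_{\alpha,\LL}-i)u'-\psi\|\le C|\alpha|\,\|\psi\| .
\]
Hence $\|(H_{\alpha,\LL}-i)^{-1}\psi-u\|\le C|\alpha|\,\|\psi\|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:eig}]
By \eqref{sep}, $\ker(\Hmax_0+\kappa^2)$ is spanned by the functions $\rho^{-2}K_{s_\ell}(\kappa\rho)\Phi_{\ell n}$, $(\ell,n)\in\II$, where $K_s$ is the modified Bessel function. As $r\to0$,
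\[
2K_s(r)=\Gamma(s)(r/2)^{-s}+\Gamma(-s)(r/2)^s+O(r^{2-\Re s})\qquad(s\ne0),
\]
and $K_0(r)=\Gamma'(1)-\log(r/2)+O(r^2\log r)$. Comparing with \eqref{expansion}, we see that the coefficients of these functions span $\mathcal M_\kappa$. This proves (i), and (ii) for $\alpha=0$.

For general $\alpha$, let $q=e^{\pi/\tau}$ and work in the sector $(\ell,n)$. The unitary dilation $u\mapsto q^3u(q\,\cdot)$ maps $\dom_\alpha$ onto $\dom_{q\alpha}$. It multiplies $(A_{\ell n},B_{\ell n})$ by $-q$: indeed $v^\pm(qX)=-q^{-2}v^\pm(X)$, and $\tilde v^-$ can be absorbed in $u_{\rm reg}$ when $s=i\tau$. So the boundary condition is preserved. In this sector $H_{\alpha,\LL}$ is therefore unitarily equivalent to $q^{2k}H_{q^{-k}\alpha,\LL}$ for each $k$.

The interval $I=[-q\kappa_0^2,-q^{-1}\kappa_0^2]$ meets the spectrum of $H_{0,\LL}$ in this sector only at the simple eigenvalue $-\kappa_0^2$. By Lemma \ref{lem:lip}, for large $k$ it contains exactly one eigenvalue of $H_{q^{-k}\alpha,\LL}$, which is simple and equal to $-\kappa_0^2+O(q^{-k})$. Since $\kappa_k=q^k\kappa_0$ and the intervals $q^{2k}I$ cover a half-line, (ii) follows.
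\end{proof}

\begin{proof}[Proof of Theorem \ref{th:spec}]
(i) It remains to show that $[\Sigma,\infty)$ is contained in the spectrum. For $[0,\infty)$, take antisymmetrized plane waves, cut off on large balls which avoid the planes and their own images under $P$. For $\gamma<0$ and $k\in\R^3$, take
\[
(1-P)\bigg[\frac{e^{\gamma|x|}}{|x|}\,\zeta_0\Big(\frac{|x|}R\Big)\,e^{ik\cdot z}\,\zeta_0\Big(\frac{|z-Rz_0|}{R}\Big)\bigg],\qquad R\to\infty .
\]
Here $|z_0|$ is fixed and so large that the two terms have disjoint supports. These functions lie in $\dom_\alpha$, and after normalization they form a Weyl sequence for $k^2-\gamma^2$.

(ii)--(iv) Consider the sum of the sectors with $\ell$ even or $m\ge\ms_\ell$. There \eqref{form} and Lemma \ref{lem:ang}\,c) give
\[
(u,\tilde H_\alpha u)\ge\int_0^\infty\Big(\|\partial_\rho F\|^2-\frac Z\rho\|F\|^2-C\gamma^2\|F\|^2\Big)\rho\dd\rho\ge-(Z^2+C\gamma^2)\|u\|^2,
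\]
where $Z=C|\gamma|$. The last step follows by expanding $\int_0^\infty\|\partial_\rho F+ZF\|^2\rho\dd\rho\ge0$. The deficiency indices are finite, so every self-adjoint extension in this subspace is bounded from below. If $m\ge\ms$ the subspace is the whole space.

For diagonal $\LL$, this subspace thus contributes finitely many eigenvalues below $\Sigma-1$. By Proposition \ref{pro:eig}, each of the remaining sectors contributes $\frac{\tau_\ell}{2\pi}\log\lambda+O(1)$ eigenvalues to $(-\lambda,\Sigma-1)$. When $\alpha=0$, it also contributes a sequence tending to $0$. The resolvents of two extensions differ by an operator of rank at most $N$, so their numbers of eigenvalues in any bounded interval below $\Sigma$ differ by at most $N$. This proves (iv), (ii) and the ``if'' part of (iii) for every $\LL$. The ``only if'' part is Lemma \ref{lem:finite} with $\Sigma'=\Sigma$.
\end{proof}

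\subsection{Short-range approximation}

\begin{proof}[Proof of Theorem \ref{th:limit}]
\emph{Step 1.} We show that for each $u\in\dom_\alpha$ there are $u_\eps\in\hdf(\R^6)$, vanishing in a fixed ball around the origin, such that $u_\eps\to u$ and $H^\eps u_\eps\to\tilde H_\alpha u$ in $L^2$.

The function $a(r)=r\psi_\eps(r)$ solves $a''=V_\eps a$, with $a(0)=0$, $a(\eps)=1+\eps\gamma_\eps$ and $a'(\eps)=\gamma_\eps$. Gronwall's inequality in the variable $r/\eps$ gives $|a'|\le C/\eps$ on $[0,\eps]$. Hence $|\psi_\eps|\le C/\eps$ there, and $\psi_\eps\to\psi:=|x|^{-1}+\gamma$ in $L^2_{\rm loc}(\R^3)$.

Let $\zeta(|x|)$ be a cut-off equal to $1$ near $0$, such that the support of $\phi=\zeta(|x|)f_u(z)$ does not meet $\Pi_2$. Put $w=u-(1-P)[\phi\psi]$. Near $\Pi_1$ we have
\[
w=\frac{f-f_u}{|x|}+g-g_u,\qquad f-f_u=O(|x|^2).
\]
So $w\in\hdf$, $w$ has compact support, and $|w|\le C|y_j|$ near $\Pi_j$. We define $u_\eps=w+(1-P)[\phi\psi_\eps]$. Then $u_\eps\to u$, and for small $\eps$
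\[
H^\eps u_\eps-\tilde H_\alpha u=\big(V_\eps(y_1)+V_\eps(y_2)\big)w-(1-P)\big[(\psi_\eps-\psi)\Delta\phi\big].
\]
The first term has norm $O(\eps^{-2}\cdot\eps\cdot\eps^{3/2})$, and the second tends to $0$.

\emph{Step 2.} For any three-body term, $W_\eps u_\eps=0$ when $\eps$ is small. Step 1 then gives
\begin{equation}\label{graph}
(H^\eps+W_\eps-i)^{-1}(\tilde H_\alpha-i)u\to u,\qquad u\in\dom_\alpha .
\end{equation}
If $m\ge\mss$, the range of $\tilde H_\alpha-i$ is dense by Theorem \ref{th:def}, and (i) follows. For any $m$, \eqref{graph} shows that a self-adjoint strong resolvent limit extends $\tilde H_\alpha$. Hence it is one of the $H_{\alpha,\LL}$.

\emph{Step 3.} Conversely, let $H=H_{\alpha,\LL}$. Choose linear combinations $u_1,\dots,u_N$ of the functions \eqref{upm} whose coefficients form a basis of $\LL$. Together with $\dom_\alpha$ they span a core for $H$. Apply Step 1 to $\theta_\delta u_k\in\dom_\alpha$, and let $\delta\to0$ slowly with $\eps$. We obtain $u_{k,\eps}\in\hdf$ such that $u_{k,\eps}\to u_k$ in $L^2$, and $H^\eps u_{k,\eps}\to Hu_k$ in $L^2(\R^6\setminus\BB_R)$ for every $R>0$.

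Fix $R$ and put
\[
a_k=\one_{\BB_R}u_{k,\eps},\qquad r_k=\one_{\BB_R}\big(Hu_k-H^\eps u_{k,\eps}\big).
\]
As $\eps\to0$,
\[
(a_j,r_k)=(u_j,Hu_k)-(u_{j,\eps},H^\eps u_{k,\eps})+o(1).
\]
Hence the anti-Hermitian part of this matrix tends to $0$. The Gram matrix of the $a_k$ converges to an invertible matrix, because the $u_k$ are linearly independent in $\BB_R$. We can therefore add to each $r_k$ a combination of the $a_j$ of norm $o(1)$, so that the matrix $(a_j,r_k)$ becomes Hermitian.

Let $\Pi$ be the orthogonal projection onto the span of the $a_k$. Define $S=S\Pi$ by $Sa_k=r_k$, and set $W=S+S^*-\Pi S\Pi$. Since $\Pi S\Pi$ is self-adjoint, so is $W$, and $Wa_k=r_k$. Moreover $W$ has rank at most $2N$ and $W=\one_{\BB_R}W\one_{\BB_R}$. By construction $(H^\eps+W)u_{k,\eps}\to Hu_k$.

Letting $R=R_\eps\to0$ slowly enough, we obtain a three-body term $W_\eps$ for which this convergence persists. Thus \eqref{graph} holds, with $H$ in place of $\tilde H_\alpha$, on a core for $H$. This implies strong resolvent convergence.
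\end{proof}

\appendix

\section{Critical Masses}

On $(0,\pi/2)$ the operator in \eqref{ode}, with Dirichlet conditions, has the ground state $\sin^{\ell+1}t\cos t$ and lowest eigenvalue $(\ell+2)^2$. Hence $M_\ell$ is analytic in $\C\setminus[(\ell+2)^2,\infty)$, and $\chi_\ell>0$ on $(0,\pi/2]$ for real $E<(\ell+2)^2$. For such $E$ we put $p_\ell=\chi_\ell'/\chi_\ell$, so that
\begin{equation}\label{Mp}
M_\ell(E)=p_\ell(\pi/2;E)+\frac{(-1)^\ell}{bc}\exp\Big(-\int_\omega^{\pi/2}p_\ell(t;E)\dd t\Big).
\end{equation}

\begin{lemma}[Properties of $M_\ell$]\label{lem:M}
\begin{enumerate}[a)]
\item For odd $\ell$ and $E<(\ell+2)^2$, one has $M_\ell'(E)<0$ and $M_\ell(E)<M_{\ell+2}(E)$.
\item Let $E\le\ell(\ell+1)$ and $k=\sqrt{\ell(\ell+1)-E}$. Then $M_\ell(E)\ge k$ for even $\ell$, and $M_\ell(E)\ge k-e^{-k(\pi/2-\omega)}/(bc)$ for odd $\ell$.
\item Let $E\le1$. For even $\ell$, $M_\ell(E)>0$. For odd $\ell$, $M_\ell(E)$ is a continuous and strictly increasing function of $m$. It tends to $-\infty$ as $m\to0$ and to a positive limit as $m\to\infty$.
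\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ and $\tilde\chi$ be positive solutions of $\chi''=q\chi$ and $\tilde\chi''=\tilde q\tilde\chi$ which vanish at $0$. Their Wronskian gives
\[
\frac{\tilde\chi'(t)}{\tilde\chi(t)}-\frac{\chi'(t)}{\chi(t)}=\frac1{\chi(t)\tilde\chi(t)}\int_0^t(\tilde q-q)\chi\tilde\chi .
\]
Thus $p_\ell$ is strictly increasing in $\ell$, and $\partial_Ep_\ell=-\chi_\ell(t)^{-2}\int_0^t\chi_\ell^2<0$. Together with \eqref{Mp}, this gives a). Comparison with $\sinh kt$, or with $t$ if $k=0$, yields $p_\ell\ge k$ and hence b).

For $E\le1$, comparison with $\sin t$ yields $p_\ell\ge\cot t$, with strict inequality if $\ell\ge1$. This settles c) for even $\ell$. For odd $\ell$ it shows that $p_\ell(\pi/2;E)>0$, and that $\chi_\ell(\omega)/(\sin\omega\cos\omega)$ increases strictly from $0$ to $\infty$ as $\omega$ goes from $0$ to $\pi/2$. Since $\omega$ is a decreasing function of $m$, c) follows.
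\end{proof}

\begin{proposition}[Critical masses]\label{pro:masses}
For odd $\ell$ the masses $\ms_\ell<\mss_\ell$ are well defined and decrease strictly to $0$ as $\ell\to\infty$. The function $M_\ell$ has a zero in $(-\infty,1)$ if and only if $m<\mss_\ell$. This zero is unique and has the sign of $m-\ms_\ell$. Moreover $\ms_1$ and $\mss_1$ are the masses $\ms$ and $\mss$ of \cite{CDFMT2}, and $\mss_3<\ms$.
\end{proposition}

\begin{proof}
Existence and uniqueness of the masses follow from Lemma \ref{lem:M}\,c). The ordering and the monotonicity follow from a) and c). By b), $M_\ell(E)\to+\infty$ as $\ell\to\infty$ or $E\to-\infty$. Together with a), this gives the limit of the masses and the statement on the zeros.

For $\ell=1$ and $E=s^2$, the solution of \eqref{ode} is proportional to $(\sin t)^{-1}\int_0^t\sin r\sin sr\dd r$. Therefore
\[
M_1(s^2)=p_1(\pi/2;s^2)\bigg(1-\frac1{b^2c\,\sin(\pi s/2)}\int_0^\omega\sin r\sin sr\dd r\bigg).
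\]
On the other hand, for $0<s<1$ and $0<\phi<\pi$,
\[
\int_0^\infty\frac{p^s\dd p}{p^2+2p\cos\phi+1}=\frac{\pi\sin s\phi}{\sin\phi\,\sin\pi s}.
\]
The substitution $bt=\cos\phi$ then gives
\[
\pi c+\int_{-1}^1t\dd t\int_0^\infty\frac{p^s\dd p}{p^2+1+2btp}=\pi c\,\frac{M_1(s^2)}{p_1(\pi/2;s^2)} .
\]
In \cite{CDFMT2} the masses $\ms$ and $\mss$ are defined by the vanishing of the left-hand side, continued to $s=0$ and $s=1$. Hence they coincide with $\ms_1$ and $\mss_1$. In particular $\mss$ is the solution of $\omega=\sin\omega\cos\omega\,(1+2\sin\omega)$.

Finally, for $m=0.07$ we have $bc>0.33$, and b) gives $M_3(1)\ge\sqrt{11}-1/(bc)>0$. Thus $\mss_3<0.07<\ms$.
\end{proof}

\section{Admissible Charges and the STM Equation}

Let $\dot H$ be the restriction of $\Hfree$ to antisymmetric functions in $C_0^\infty(\R^6\setminus(\Pi_1\cup\Pi_2))$. We use two results of \cite{MO1,MO2}, both stated in \cite[Sections 2 and 3]{MO2}.
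\begin{itemize}
\item The map $\GG_\lambda$ is an isomorphism from $H^{-1/2}(\R^3)$ onto $\ker(\dot H^*+\lambda)$. The domain of $\dot H^*$ is the direct sum of $\hdf(\R^6)$ and this kernel, and $(\dot H^*+\lambda)(w+\GG_\lambda\xi)=(\Hfree+\lambda)w$.
\item On charges with angular momentum $\ell\ge1$, $T_\lambda$ is continuous from $H^{-1/2}(\R^3)$ to $H^{-3/2}(\R^3)$.
\end{itemize}
We also use the formula
\begin{equation}\label{poisson}
(G_\lambda\xi)(x,\cdot)=\frac1{4\pi|x|}\,e^{-|x|\sqrt{\lambda-\Delta_z}}\,\xi ,
\end{equation}
which follows by Fourier transform in $z$.

\begin{proof}[Proof of Proposition \ref{pro:charges}]
(i) Let $v\in\dom_\alpha$ and $\xi_v=4\pi f_v$. By \eqref{green2}, the distribution $(-\Delta+\lambda)v$ equals $(\tilde H_\alpha+\lambda)v+(1-P)(\delta\otimes\xi_v)$. Hence $w_v=v-\GG_\lambda\xi_v\in\hdf$. Letting $x\to0$ in \eqref{poisson}, we find $w_v|_{\Pi_1}=(T_\lambda+\alpha)\xi_v$. In particular $T_\lambda\xi_v\in H^{1/2}$. Every element of $C_0^\infty(\R^3\setminus\{0\})$ occurs as some $\xi_v$.

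Since $\dot H\subset\tilde H_\alpha$, we have $\Hmax_\alpha\subset\dot H^*$. For $u=w+\GG_\lambda\xi\in\dom(\dot H^*)$ we compute
\begin{align*}
\big((\tilde H_\alpha+\lambda)v,u\big)-\big(v,(\Hfree+\lambda)w\big)&=2\big(w_v|_{\Pi_1},\xi\big)-2\big(\xi_v,w|_{\Pi_1}\big)\\
&=2\big(\xi_v,(T_\lambda+\alpha)\xi-w|_{\Pi_1}\big).
\end{align*}
Here we used the identity $(T_\lambda\xi_v,\xi)=(\xi_v,T_\lambda\xi)$. For $\xi\in C_0^\infty(\R^3)$ it follows from the symmetry of the kernel. It extends to $\xi\in H^{-1/2}$ because both sides are continuous. For the right-hand side this is a consequence of interior elliptic regularity, since $\xi_v$ vanishes near $0$. Thus $u\in\dom(\Hmax_\alpha)$ if and only if $w|_{\Pi_1}=(T_\lambda+\alpha)\xi$ in $\R^3\setminus\{0\}$.

(ii) We have $H^2(\R^6)\subset L^6$, so $\|w\|^2_{L^2(\BB_\eps)}\le C\eps^4$. Moreover $\xi\in L^p(\R^3)$ for all $2\le p<\infty$, and $e^{-r\sqrt{\lambda-\Delta}}$ is a contraction on $L^p$. By \eqref{poisson} and H\"older's inequality,
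\[
\|G_\lambda\xi\|^2_{L^2(\BB_\eps)}\le C\eps^{3-6/p}\,\|\xi\|_p^2\int_{|x|<\eps}\frac{\dd x}{|x|^2}\le C\eps^{4-6/p}.
\]
Summing over dyadic shells, we get $\rho^{\delta-2}u\in L^2(\BB_1)$ for every $\delta>0$. By Theorem \ref{th:class}, $A=B=0$, and so $u\in\dom(\Hmin_\alpha)$.

(iii) For $m\ge\ms$ the operator $\Hmin_\alpha$ is bounded from below. Take $-\lambda$ below its lower bound. Then, in each sector, $\dim\ker(\Hmax_\alpha+\lambda)$ is the deficiency index of that sector. By \eqref{decomp} it equals $1$ for $(\ell,n)\in\II$ and $0$ otherwise. Since $\mss_3<\ms$, the set $\II$ consists of the three sectors with $\ell=1$ if $m<\mss$, and is empty if $m\ge\mss$.

By (i), $\GG_\lambda$ maps the solutions of $(T_\lambda+\alpha)\xi=0$ in $\R^3\setminus\{0\}$ bijectively onto this kernel, and it preserves the sectors. For $\ell\ge1$ the distribution $(T_\lambda+\alpha)\xi$ belongs to $H^{-3/2}(\R^3)$. This space contains no nonzero distribution supported at a point. Hence the equation in $\R^3\setminus\{0\}$ is equivalent to the equation in $\R^3$.
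\end{proof}

\end{document}
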